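\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}

\newcommand{\CDH}{\ensuremath{\mathsf{CDH}}}
\newcommand{\CO}{\operatorname{CO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cat}{{}^\frown}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\title[Countable dense homogeneous function spaces]
{A characterization of countable dense homogeneous function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

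\begin{abstract}
We characterize the Tychonoff spaces $X$ for which $C_p(X)$ is countable dense homogeneous, answering a question of Tkachuk. For infinite $X$, this happens exactly when $C_p(X)$ is separable and each of its countable dense subsets has a subset whose closure is a Cantor set. We give an equivalent condition on the zero-sets and clopen sets of $X$. This extends the theorem of Hern\'andez-Guti\'errez on countable spaces with a single non-isolated point. We also show that there is a non-discrete countable $X$ with $C_p(X)$ countable dense homogeneous if and only if there is a non-meager $P$-filter.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, ``space'' means Tychonoff space. A \emph{Cantor set} is any space homeomorphic to $2^\omega$, and \emph{crowded} means non-empty and without isolated points.

A separable space is \emph{countable dense homogeneous} (\CDH{}) when each of its countable dense subsets can be carried onto any other by an autohomeomorphism. We study the following question about the space $C_p(X)$ of continuous real-valued functions with the pointwise topology. It is recorded as Question 1.1 in \cite{hg}.

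\begin{ques}[Tkachuk]\label{ques-main}
For which spaces $X$ is $C_p(X)$ \CDH{}?
\end{ques}

The answer is known for two classes of spaces. The first is the class of metrizable spaces. By the work of Stepr\=ans and Zhou \cite{sz} and of Hru\v s\'ak and Zamora Avil\'es \cite{hza}, $\R^\kappa$ is \CDH{} exactly when $\kappa<\p$; see also \cite[Section 6]{hg} and \cite{ms}. Dobrowolski, Krupski and Marciszewski \cite{dkm} proved that \CDH{} topological vector spaces are Baire, and deduced that $C_p(X)$ is never \CDH{} for a non-discrete metrizable $X$.

The second class consists of the countable spaces with exactly one non-isolated point. For these, Hern\'andez-Guti\'errez \cite[Theorem 1.2]{hg} proved that $C_p(X)$ is \CDH{} precisely when the neighborhoods of that point form a non-meager $P$-filter. By \cite{hgh,kmz}, it is equivalent to say that this filter is itself \CDH{}.

We answer Question \ref{ques-main} for all spaces. Let $\CO(X)$ be the algebra of clopen subsets of $X$, regarded as a subspace of $2^X$. We say that a space $Z$ has the \emph{dense Miller property} if $Z$ is separable and every countable dense subset of $Z$ has a subset whose closure in $Z$ is a Cantor set. This is a variant of the Miller property of Kunen, Medini and Zdomskyy \cite{kmz}, which concerns all countable crowded sets.

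A family of subsets of $X$ is \emph{avoiding} if every finite subset of $X$ is disjoint from some member of the family. We say that $X$ has \emph{property $(\gamma)$} if every countable avoiding family of zero-sets contains a point-finite sequence (repetitions are allowed). After taking complements, this is the $\gamma$-property of Gerlits and Nagy \cite{gn} for countable cozero covers.

\begin{thm}\label{thm-main}
For an infinite space $X$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $C_p(X)$ is \CDH{}.
\item $C_p(X)$ has the dense Miller property.
\item $X$ has property $(\gamma)$ and $\CO(X)$ has the dense Miller property.
\item $X$ is strongly zero-dimensional and $\CO(X)$ is \CDH{}.
\item $C_p(X)^\omega$ is \CDH{}.
\end{enumerate}
\end{thm}

For countable spaces, condition (c) simplifies.

\begin{coro}\label{coro-countable}
Let $X$ be a countably infinite space. Then $C_p(X)$ is \CDH{} if and only if every dense subfamily of $\CO(X)$ has a crowded subfamily whose closure in $2^X$ consists of clopen sets.
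\end{coro}

The examples in \cite{hg} require a non-meager $P$-filter, and whether such a filter exists in ZFC is a long-standing problem. We show that the hypothesis cannot be avoided by using other countable spaces. Marciszewski \cite{marc} obtained the analogous conclusion for hereditarily Baire function spaces.

\begin{thm}\label{thm-ideal}
If $X$ is countable and not discrete and $C_p(X)$ is \CDH{}, then the closed discrete subsets of $X$ form a non-meager $P$-ideal. Hence such a space exists if and only if there is a non-meager $P$-filter.
\end{thm}

When $X$ has only one non-isolated point, the condition in Theorem \ref{thm-ideal} is the one from \cite{hg}, so one might expect it to be sufficient for all countable spaces. Under CH it is not (Proposition \ref{propo-CH}).

Section \ref{sec-general} collects some tools. In Section \ref{sec-shear} we show that a single path meeting countably many prescribed dense sets is enough to build the required homeomorphism. Theorem \ref{thm-main} is proved in Sections \ref{sec-nec} and \ref{sec-suf}; the main step is to assemble such a path from a sequence of Cantor sets in $\CO(X)$. Section \ref{sec-countable} treats countable spaces. In Section \ref{sec-higher} we consider spaces of any size with one non-isolated point, recover the theorem of \cite{hg}, and answer \cite[Question 7.4]{hg}.

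\section{General remarks}\label{sec-general}

We say that $D$ is \emph{dense in} $K$ if $D\cap K$ is a dense subset of $K$. The space $\CO(X)$ is a topological group under symmetric difference $\triangle$, and a sequence in it converges to $\emptyset$ exactly when it is point-finite. Recall that $X$ is strongly zero-dimensional if and only if each cozero set is a countable union of clopen sets.

The first two lemmas are standard in the theory of $\gamma$-spaces; compare \cite{gn}.

\begin{lemma}\label{lemma-gamma}
Every space of size less than $\p$ has property $(\gamma)$, and every space with property $(\gamma)$ is strongly zero-dimensional.
\end{lemma}
\begin{proof}
List a countable avoiding family as $\{W_m:m\in\omega\}$, with each member appearing infinitely often. Any finitely many of the sets $\{m:x\notin W_m\}$, $x\in X$, have infinite intersection. If $|X|<\p$, they have an infinite pseudointersection, and this indexes a point-finite sequence.

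Now assume $(\gamma)$ and let $g\in C_p(X)$. Suppose that $g[X]\supset[a,b]$ with $a<b$. Consider the sets $g^{-1}[C]$, where $C\subset[a,b]$ is a finite union of closed rational intervals and has measure at least $(b-a)/2$. They form a countable avoiding family. So there is a point-finite sequence of such sets $C$, which is impossible in a finite measure space. Hence $g[X]$ has empty interior. Choose $c_n\downarrow0$ outside the range of $|g|$. Then $\{g\neq0\}$ is the union of the clopen sets $\{|g|>c_n\}$.
\end{proof}

Call $X$ \emph{admissible} if it is infinite, it has property $(\gamma)$, and $\CO(X)$ is separable. In that case $\CO(X)$ is dense in $2^X$, hence crowded. Also, countably many clopen sets separate the points of $X$, so singletons are zero-sets.

\begin{lemma}\label{lemma-select}
Let $X$ be admissible and let $\V_m\subset\CO(X)$ be countable and avoiding for each $m\in\omega$. There is a point-finite sequence $(W_n)$ of clopen sets such that $W_n$ contains a member of $\V_m$ whenever $m\le n$.
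\end{lemma}
\begin{proof}
Fix distinct points $x_l\in X$, $l\in\omega$. The sets $\{x_l\}\cup V_0\cup\dots\cup V_l$, with $l\in\omega$ and $V_m\in\V_m$, form a countable avoiding family of zero-sets. Take a point-finite sequence from it and fix a representation of each term. Because of the point $x_l$, each $l$ is used finitely often. After passing to a subsequence, the $n$-th term has $l\ge n$. Let $W_n$ be its part $V_0\cup\dots\cup V_l$.
\end{proof}

\begin{remark}\label{remark-rec}
We will also use Lemma \ref{lemma-select} inside recursions. Suppose that at each step we choose one of countably many options, which depend only on the earlier choices. Suppose also that each option comes with a clopen set, and that at each step these sets form an avoiding family. Then we can choose so that the resulting sequence of clopen sets is point-finite. Indeed, only countably many avoiding families can ever occur. List them as $\V_m$, apply the lemma, and at step $i$ take an option whose set is contained in $W_{n_i}$, where $n_0<n_1<\cdots$ are large enough. Any other choices in such a recursion are understood to be made by a fixed choice function.
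\end{remark}

Let $P$ be $\R$ or $2^\omega$. A space $Z$ is \emph{$P$-interpolating} if it is separable and, for every sequence $(D_k)$ of countable dense subsets of $Z$, there is a continuous $\eta\colon P\to Z$ such that each $\eta^{-1}[D_k]$ is dense in $P$. If $Z\times Z'$ is $P$-interpolating, then so is $Z$: use the sets $D_k\times D'$, with $D'$ countable and dense in $Z'$.

Intervals will always be non-degenerate. A \emph{staircase} is a continuous $\lambda\colon\R\to[0,1]$ such that every interval has a subinterval on which $\lambda$ is a rational constant. Rescaled copies of the Cantor function give staircases that rise from $0$ to $1$ on a prescribed interval. They also give staircases that equal $1$ at a prescribed point and vanish at finitely many other prescribed points.

\section{Homeomorphisms from paths}\label{sec-shear}

Our homeomorphisms are compositions of shears of a product. This device goes back to Klee \cite{klee}. Putting countable sets in general position first is an idea from \cite{sz}, and shears are used for that purpose in \cite{ms}.

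\begin{propo}\label{propo-shear}
Let $P$ be $\R$ or $2^\omega$, and let $G$ be a $P$-interpolating abelian topological group that contains a topological copy of $P$. If $P=2^\omega$, assume that $G$ is zero-dimensional. Then $G\times P$ is \CDH{}.
\end{propo}
\begin{proof}
Write the group $P$ additively, with a complete invariant metric $|s-t|$. Using Urysohn functions if $P=\R$ and clopen sets if $P=2^\omega$, we have the following.
\begin{itemize}
\item[$(\dagger)$] Let $Z$ be $G$ or $P$, let $\alpha\colon Z\to P$ be continuous, let $F\subset Z$ be finite, $z\in Z\setminus F$ and $c\in P$. There is a continuous $\alpha'\colon Z\to P$ that agrees with $\alpha$ on $F$, has $\alpha'(z)=c$, and satisfies $|\alpha'-\alpha|\le|c-\alpha(z)|$ everywhere.
\end{itemize}

Let $D,E\subset G\times P$ be countable and dense, and fix an embedding $j\colon P\to G$. For distinct points $(y,t)$ and $(y',t')$ of $G\times P$, the sets
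\begin{gather*}
\{u\in C(G,P):t+u(y)\ne t'+u(y')\},\\
\{v\in C(P,P):y+j(v(t))\ne y'+j(v(t'))\}
\end{gather*}
are open in the topology of uniform convergence, and dense by $(\dagger)$. Use the Baire category theorem to choose $u$ that works for all pairs from $D$ and $v$ that works for all pairs from $E$. Replace $D$ by its image under $(y,t)\mapsto(y,t+u(y))$, and $E$ by its image under $(y,t)\mapsto(y+j(v(t)),t)$. Now distinct points of $D$ have distinct second coordinates, and distinct points of $E$ have distinct first coordinates.

Fix a countable base of non-empty open sets of $P$. For $I$ in this base, consider the following countable dense subsets of $G$:
\begin{align*}
&\{z-y:(z,s)\in E,\ s\in I\}&&\text{for each }(y,t)\in D,\\
&\{z-y:(y,t)\in D,\ t\in I\}&&\text{for each }(z,s)\in E.
\end{align*}
Let $\eta\colon P\to G$ be continuous and such that all of them have dense preimages. For continuous $\varphi\colon P\to P$ and $\alpha\colon G\to P$, let $h_{\varphi,\alpha}$ be the shear $(y,t)\mapsto(y+\eta(\varphi(t)),t)$ followed by the shear $(z,t)\mapsto(z,t+\alpha(z))$. This is a homeomorphism of $G\times P$, and it sends $(y,t)$ to $(z,s)$ exactly when
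\begin{equation}\label{eq-match}
\eta(\varphi(t))=z-y\quad\text{and}\quad\alpha(z)=s-t.
\end{equation}

Suppose that \eqref{eq-match} holds for all pairs in a finite partial bijection $p$ from $D$ to $E$, and let $\epsilon>0$. We show how to add a given point to the domain or to the range of $p$, keeping \eqref{eq-match} and changing $\varphi$ and $\alpha$ by less than $\epsilon$.

\smallskip\noindent\emph{Forth.} Let $(y,t)\in D$ be unmatched, and put $(z_0,s_0)=h_{\varphi,\alpha}(y,t)$. Take a basic set $I$ within $\epsilon/2$ of $s_0$ that contains no second coordinate of a matched point of $E$. By the choice of $\eta$, there are $c\in P$ and $(z,s)\in E$ with $s\in I$ and $\eta(c)=z-y$, where $c$ is so close to $\varphi(t)$ that $|c-\varphi(t)|<\epsilon$ and $|\alpha(z)-\alpha(z_0)|<\epsilon/2$. Then $(z,s)$ is unmatched. Since $s_0=t+\alpha(z_0)$, we have $|(s-t)-\alpha(z)|<\epsilon$.

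\smallskip\noindent\emph{Back.} Let $(z,s)\in E$ be unmatched, and put $t_0=s-\alpha(z)$. Take a basic set $I$ within $\epsilon$ of $t_0$ that contains no second coordinate of a matched point of $D$, and on which $|\varphi-\varphi(t_0)|<\epsilon/2$. There are $c\in P$ and $(y,t)\in D$ with $t\in I$, $\eta(c)=z-y$ and $|c-\varphi(t_0)|<\epsilon/2$. Then $(y,t)$ is unmatched, $|c-\varphi(t)|<\epsilon$ and $|(s-t)-\alpha(z)|=|t_0-t|<\epsilon$.

\smallskip
In both cases, $t$ is not the second coordinate of a matched point of $D$, and $z$ is not the first coordinate of a matched point of $E$. So $(\dagger)$ lets us reset $\varphi(t)=c$ and $\alpha(z)=s-t$ without affecting the pairs in $p$. We then match $(y,t)$ with $(z,s)$.

Start with $p=\emptyset$ and constant maps. Alternate the two steps so as to exhaust $D$ and $E$, with $\epsilon=2^{-n}$ at step $n$. The maps converge uniformly to some $\varphi$ and $\alpha$, and $h_{\varphi,\alpha}[D]=E$.
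\end{proof}

\section{Proof of necessity in Theorem \ref{thm-main}}\label{sec-nec}

Here we prove (a)$\Rightarrow$(b)$\Rightarrow$(c) and (d)$\Rightarrow$(c). The connection between the $\gamma$-property and convergent sequences in dense subsets of $C_p(X)$ is known; see \cite{glm} and the observation of Osipov in \cite[Section 8]{hg}. We need it in the following form.

\begin{lemma}\label{lemma-adm}
If $X$ is infinite and $C_p(X)$ has the dense Miller property, then $X$ is admissible.
\end{lemma}
\begin{proof}
Let $U\subset C_p(X)$ be countable and dense, and let $\W$ be a countable avoiding family of zero-sets. For $W\in\W$, fix a continuous $g_W\colon X\to[0,1]$ with zero-set $W$. List $U\times\W\times\omega$ as $\{(u_j,W_j,m_j):j\in\omega\}$ and put
\[
\chi_j=\min\{1,m_jg_{W_j}\},\qquad f_j=\chi_ju_j+(1-\chi_j)j.
\]
Given $u\in U$ and a finite $F\subset X$, some $f_j$ agrees with $u$ on $F$. So $\{f_j:j\in\omega\}$ is dense, and therefore it contains an injective convergent sequence $(f_{j_i})$. This sequence is bounded at each point, and $f_j=j$ on $W_j$. Hence $(W_{j_i})$ is point-finite, which proves $(\gamma)$.

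By Lemma \ref{lemma-gamma}, for each $u\in U$ the set $\{u>0\}$ is the union of an increasing sequence of clopen sets. The terms of all these sequences form a countable dense subset of $\CO(X)$.
\end{proof}

\begin{lemma}\label{lemma-signs}
Let $X$ be admissible. To each countable dense $\D\subset\CO(X)$ one can assign a countable dense $\D^*\subset C_p(X)$ so that the following holds. If $\D_k\subset\CO(X)$ is countable and dense for each $k\in\omega$, and all the sets $\D_k^*$ are dense in a crowded compact metrizable $K\subset C_p(X)$, then all the sets $\D_k$ are dense in one Cantor set contained in $\CO(X)$.
\end{lemma}
\begin{proof}
Since $\CO(X)$ is separable and dense in $2^X$, there is a dense set $\{u_j:j\in\omega\}\subset C_p(X)$ of nowhere vanishing functions with finite range. Put $B_j=\{u_j>0\}$. The family $\{A\triangle B_j:A\in\D\setminus\{B_j\}\}$ is avoiding, so by $(\gamma)$ some sequence $(A_{j,m})_m$ in $\D\setminus\{B_j\}$ converges to $B_j$. Passing to subsequences, we may assume that $(j,m)\mapsto A_{j,m}$ is injective. Let $f_{j,m}$ equal $|u_j|$ on $A_{j,m}$ and $-|u_j|$ elsewhere. Then $f_{j,m}\to u_j$, so $\D^*=\{f_{j,m}:j,m\in\omega\}$ is dense. The map $f\mapsto\{f>0\}$ sends $\D^*$ injectively into $\D$.

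Now let $K$ be as in the statement. For $i\ge1$ fix $\pi(i)<i$ and $k(i)\in\omega$ so that $(\pi(i),k(i))$ takes each value in $\omega\times\omega$ infinitely often. Pick $p_0\in K\cap\D_0^*$. Given $p_l$ for $l<i$, put
\[
\delta_i=\min\{|p_l(x)|:l<i,\ x\in X\}>0,
\]
choose $p_i\in(K\cap\D^*_{k(i)})\setminus\{p_{\pi(i)}\}$, and let $W_i=\{|p_i-p_{\pi(i)}|\ge2^{-i-1}\delta_i\}$. The possible sets $W_i$ are clopen and form an avoiding family. By Remark \ref{remark-rec}, we can make $(W_i)$ point-finite.

For fixed $l$ and $k$, the functions $p_i$ with $(\pi(i),k(i))=(l,k)$ converge to $p_l$. So the closure $K'$ of $\{p_i:i\in\omega\}$ is crowded, and every $\D_k^*$ is dense in it. Given $x\in X$, take $n\ge1$ such that $x\notin W_i$ for all $i\ge n$. Iterating $\pi$, we see that every $p_i(x)$ is within $\sum_{m\ge n}2^{-m-1}\delta_m\le\delta_n/2$ of some $p_l(x)$ with $l<n$. Hence $|f(x)|\ge\delta_n/2$ for all $f\in K'$.

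Thus the members of $K'$ vanish nowhere, and $f\mapsto\{f>0\}$ is a continuous map from $K'$ into $\CO(X)$. Its image is compact, metrizable and zero-dimensional, and every $\D_k$ is dense in it. The image is crowded because the map is injective on a dense subset of $K'$. So it is a Cantor set.
\end{proof}

\begin{lemma}\label{lemma-partition}
If $X$ is zero-dimensional and $\CO(X)$ is separable and uncountable, then $X$ has a partition into non-empty clopen sets $C_n$, $n\in\omega$.
\end{lemma}
\begin{proof}
Otherwise, every countable clopen cover of a clopen set has a finite subcover. Let $\mathcal B$ be a countable dense subalgebra of $\CO(X)$; it separates points. Let $x\in A\in\CO(X)$. Finitely many members of $\mathcal B$ that miss $x$ cover $X\setminus A$, so $x\in B\subset A$ for some $B\in\mathcal B$. Finitely many such sets $B$ cover $A$. Hence $\CO(X)=\mathcal B$, a contradiction.
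\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm-main}]
A \CDH{} space that contains a Cantor set $K$ has the dense Miller property: given a countable dense $D$, map $D\cup Q$ onto $D$ by a homeomorphism, where $Q$ is a countable dense subset of $K$. This gives (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) follows from Lemma \ref{lemma-adm} and Lemma \ref{lemma-signs}, with all the $\D_k$ equal.

Assume (d). A crowded \CDH{} space is uncountable, since otherwise the whole space and the space minus a point would both be countable and dense. So Lemma \ref{lemma-partition} gives a partition $\{C_n:n\in\omega\}$. The unions of its members form a Cantor set, so $\CO(X)$ has the dense Miller property.

To prove $(\gamma)$ we use an argument from \cite[Section 2]{dkm}. Let $\mathcal B$ be a countable dense subgroup of $\CO(X)$ that contains every $C_n$. As $C_n\to\emptyset$, each point of $\mathcal B$ is the limit of a sequence of other points of $\mathcal B$. By (d), all countable dense subsets of $\CO(X)$ have this property. Let $\W$ be a countable avoiding family of zero-sets. Each zero-set is the intersection of a decreasing sequence of clopen sets, so we may assume that $\W\subset\CO(X)$. Then $\D=\{B\cup W:B\in\mathcal B,\ W\in\W\}$ is dense. Considering $\D\cup\{\emptyset\}$, we find a sequence in $\D$ that converges to $\emptyset$. The corresponding members of $\W$ form a point-finite sequence.
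\end{proof}

\section{Proof of sufficiency in Theorem \ref{thm-main}}\label{sec-suf}

Until the end of Proposition \ref{propo-interp}, $X$ is an infinite space that satisfies (c). In particular, $X$ is admissible. Our goal is to prove that $C_p(X)^\omega$ is $\R$-interpolating.

\begin{lemma}\label{lemma-coset}
Let $\D\subset\CO(X)$ be countable and dense. The members of $\D$ that lie on a Cantor set $K\subset\CO(X)$ in which $\D$ is dense form an avoiding family.
\end{lemma}
\begin{proof}
For a finite $F\subset X$, the set $H=\{A\in\CO(X):A\cap F=\emptyset\}$ is a clopen subgroup of finite index. Place one translate of $\D\cap H$ in each coset of $H$. The union of these translates is countable and dense, so it is dense in some Cantor set. Intersect this Cantor set with a coset that it meets, and translate back into $H$.
\end{proof}

We identify $C_p(X)^\omega$ with $C_p(X,L)$, where $L=\R^\omega$. For $a\in L$, put $\|a\|=\sum_l2^{-l}\min\{1,|a(l)|\}$. Let $L_0\subset L$ be the set of finitely supported rational sequences, and let $\LL$ be the $\Q$-vector space of locally constant maps $X\to L_0$. Call $D\subset\LL$ \emph{full} if every map from a finite subset of $X$ to $L_0$ extends to a member of $D$. Countable full sets exist, because countably many clopen sets separate the points of $X$.

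We first construct a path through given countable full sets $D_k$, $k\in\omega$. It will be a pointwise limit of paths, so we must make sure that its values are continuous functions. The following notions serve this purpose.

For a sequence $\vec A=(A_n)_{n<i}$ of subsets of $X$ and $n<i$, put
\[
R_n(\vec A)=\Big(\bigcap_{m<n}A_m\Big)\setminus A_n
\quad\text{and}\quad
\bigcap\vec A=\bigcap_{m<i}A_m,
\]
where an empty intersection is $X$. A \emph{frame} is a finite sequence $\Phi=((Q_n,g_n))_{n<i}$, where $Q_n\subset\CO(X)$ is countable and non-empty and $g_n\in\LL$. A \emph{state} of $\Phi$ is a pair $(\vec A,f)$, with $\vec A\in\prod_{n<i}Q_n$ and $f\in\LL$, such that
\[
f=g_n\text{ on }R_n(\vec A)\text{ for every }n<i.
\]
A \emph{chain} is a finite sequence of states $(\vec A^j,f^j)_{j\le r}$ such that for each $j<r$, either $\vec A^j=\vec A^{j+1}$ or $f^j=f^{j+1}$. It \emph{leads to $D_k$} if $f^r\in D_k$. Its \emph{support} is the clopen set of those $x\in X$ for which $f^j(x)$, or the truth value of one of the statements $x\in A^j_n$, varies with $j$.

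A frame is \emph{rich} if, for each of its states and each $k$, there is a countable family of chains leading from that state to $D_k$ whose supports form an avoiding family. We fix one such family in each case. The empty frame is rich, because the sets $D_k$ are full.

\begin{lemma}\label{lemma-extend}
Let $\mathcal R$ be a non-empty countable set of pairs $(\Phi,g)$, where $\Phi$ is a rich frame and $g\in\LL$. There is a countable dense $\D\subset\CO(X)$ such that $\Phi\cat(Q,g)$ is rich whenever $(\Phi,g)\in\mathcal R$ and $Q\subset\D$ is crowded.
\end{lemma}
\begin{proof}
Let $(B_n)$ list a countable dense subset of $\CO(X)$, with each member appearing infinitely often. Let $(\tau_m)$ list all tuples $\tau=(\Phi,g,\vec A,u,k)$ such that $(\Phi,g)\in\mathcal R$, say $\Phi=((Q_l,g_l))_{l<i}$, and $\vec A\in\prod_{l<i}Q_l$, $u\in D_0$, $k\in\omega$. For such a $\tau$ and $n\in\omega$, define $u_{\tau,n}\in\LL$ by
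\[
u_{\tau,n}=\begin{cases}
g_l&\text{on }R_l(\vec A),\text{ for }l<i,\\
g&\text{on }(\bigcap\vec A)\setminus B_n,\\
u&\text{on }(\bigcap\vec A)\cap B_n.
\end{cases}
\]
Then $(\vec A,u_{\tau,n})$ is a state of $\Phi$. Let $\mathcal S(\tau,n)$ be the countable avoiding family of supports of the fixed chains leading from this state to $D_k$. Apply Lemma \ref{lemma-select} to the families
\[
\V_n=\{S_0\cup\dots\cup S_n:S_m\in\mathcal S(\tau_m,n)\text{ for }m\le n\}.
\]
We obtain a point-finite sequence $(W_n)$ of clopen sets such that $W_n$ contains a member of $\mathcal S(\tau_m,n)$ whenever $m\le n$. Put $\D=\{B_n\cup W_n:n\in\omega\}$. This family is dense, since $W_n\to\emptyset$.

Let $Q\subset\D$ be crowded and $(\Phi,g)\in\mathcal R$. Let $(\vec A\cat A,f)$ be a state of $\Phi\cat(Q,g)$, and let $k\in\omega$. Take any $u\in D_0$ and write $\tau=\tau_m=(\Phi,g,\vec A,u,k)$. Take any $n\ge m$ such that $A'=B_n\cup W_n$ belongs to $Q$. There is a chain $(\vec A^j,f^j)_{j\le r}$ of $\Phi$ that leads from $(\vec A,u_{\tau,n})$ to $D_k$ and has support contained in $W_n$. Let $f'$ equal $g$ on $(\bigcap\vec A)\setminus A'$ and $f$ elsewhere. Consider the sequence
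\begin{equation}\label{eq-chain}
(\vec A\cat A,f),\ (\vec A\cat A,f'),\ (\vec A\cat A',f'),\ (\vec A^0\cat A',f^0),\ \dots,\ (\vec A^r\cat A',f^r).
\end{equation}
The first three terms are states of $\Phi\cat(Q,g)$ by the definition of $f'$. For the others, let $x\in(\bigcap\vec A^j)\setminus A'$. Since $x\notin W_n$, we have $x\in(\bigcap\vec A)\setminus B_n$ and $f^j(x)=u_{\tau,n}(x)=g(x)$. So they are states too. As $\vec A^0=\vec A$, the sequence \eqref{eq-chain} is a chain leading to $D_k$.

We take one such chain for each pair $(u,n)$ as above, and check that their supports form an avoiding family. Let $F\subset X$ be finite. Choose $u\in D_0$ that agrees with $f$ on $F$. Since $Q$ is crowded, there are infinitely many $n$ for which $A'=B_n\cup W_n$ is in $Q$ and $A'\cap F=A\cap F$. Take one with $n\ge m$ and $W_n\cap F=\emptyset$. Then $B_n\cap F=A\cap F$, so $f$, $f'$ and $u_{\tau,n}$ agree on $F$. Hence the support of \eqref{eq-chain} misses $F$.
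\end{proof}

\begin{propo}\label{propo-path}
For any countable full sets $D_k$, $k\in\omega$, there is a continuous $\eta\colon\R\to C_p(X,L)$ such that each $\eta^{-1}[D_k]$ is dense.
\end{propo}
\begin{proof}
Let $((I_i,k_i))_{i\in\omega}$ list all pairs consisting of a rational open interval and a natural number. We recursively construct
\begin{itemize}
\item continuous maps $\eta_i\colon\R\to C_p(X,L)$ and points $t_i\in I_i$,
\item Cantor sets $K_i\subset\CO(X)$ with countable dense subsets $Q_i$, and
\item step functions $\vec A^i\colon\R\to\prod_{n<i}Q_n$ with finitely many steps.
\end{itemize}
Writing $V_i$ for the countable set $\LL\cap\eta_i[\Q]$, we require the following.
\begin{enumerate}[label=(\roman*)]
\item Every interval has a subinterval on which $\eta_i$ is constant with value in $\LL$, and hence in $V_i$.
\item Every frame $((Q_n,g_n))_{n<i}$ with $g_n\in V_n$ is rich.
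\item $\eta_i(t)=\eta_n(t)$ on $R_n(\vec A^i(t))$, for all $t\in\R$ and $n<i$.
\end{enumerate}

Start with $\eta_0=0$. At step $i$ we have $\eta_0,\dots,\eta_i$ and $\vec A^i$, as well as $t_n,K_n,Q_n$ for $n<i$. Apply Lemma \ref{lemma-extend} to all pairs $(\Phi,g)$ with $\Phi$ as in (ii) and $g\in V_i$, and let $\D$ be the resulting family. Choose a set $A_i^*\in\D$ that lies on a Cantor set $K_i\subset\CO(X)$ in which $\D$ is dense. Put $Q_i=K_i\cap\D$. Then (ii) holds for $i+1$.

Take an interval $[a,b]\subset I_i\setminus\{t_n:n<i\}$ on which $\vec A^i$ has a constant value $\vec A$ and each $\eta_n$, $n\le i$, has a constant value $g_n\in V_n$. By (iii), $\sigma=(\vec A\cat A_i^*,g_i)$ is a state of the rich frame $((Q_n,g_n))_{n\le i}$. Choose one of the fixed chains leading from $\sigma$ to $D_{k_i}$, and let $W_i$ be the union of its support and $A_i^*$.

Run through this chain forwards and then backwards. We get a chain $(\vec C^j,f^j)_{j\le r}$, with $r\geq1$ and with the same support, that begins and ends at $\sigma$. Take points $a=a_0<\dots<a_r=b$ and staircases $\lambda_j$ with $\lambda_j(a_j)=0$ and $\lambda_j(a_{j+1})=1$. For $t\in[a_j,a_{j+1})$, put
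\[
\eta_{i+1}(t)=(1-\lambda_j(t))f^j+\lambda_j(t)f^{j+1},\qquad\vec A^{i+1}(t)=\vec C^j.
\]
For $t\notin[a,b)$, put $\eta_{i+1}(t)=\eta_i(t)$ and $\vec A^{i+1}(t)=\vec A^i(t)\cat A_i^*$. Let $t_i$ be a point $a_j$ with $f^j\in D_{k_i}$.

The map $\eta_{i+1}$ is continuous and satisfies (i). Outside $[a,b)$, condition (iii) is inherited. On $[a_j,a_{j+1})$ it holds because, by the definition of a chain, both $(\vec C^j,f^j)$ and $(\vec C^j,f^{j+1})$ are states. Moreover, for all $x\notin W_i$, $t\in\R$ and $n<i$,
\begin{equation}\label{eq-still}
\eta_{i+1}(t)(x)=\eta_i(t)(x),\qquad x\notin A^{i+1}_n(t)\triangle A^i_n(t),\qquad x\notin A_i^{i+1}(t).
\end{equation}

There are countably many options for $A_i^*$ and the chain. By Lemma \ref{lemma-coset} and richness, the corresponding sets $W_i$ form an avoiding family. So by Remark \ref{remark-rec} we can make $(W_i)$ point-finite.

By \eqref{eq-still}, for each $x$ the continuous function $t\mapsto\eta_i(t)(x)$ does not depend on $i$ once $i$ is large. Hence $\eta=\lim_i\eta_i$ is a continuous map $\R\to L^X$. Since later steps change nothing at $t_i$, we have $\eta(t_i)\in D_{k_i}$.

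It remains to show that $\eta(t)$ is continuous on $X$ for each $t$. By \eqref{eq-still}, the limit $A_n=\lim_iA^i_n(t)$ exists in $2^X$ for each $n$. It belongs to the compact set $K_n$, so it is clopen. If $x\notin W_i$ for all $i\ge n$, then \eqref{eq-still} gives $x\notin A_n$. Thus $\bigcap_nA_n=\emptyset$, and the clopen sets $R_n=(\bigcap_{m<n}A_m)\setminus A_n$ cover $X$. If $x\in R_n$, then $x\in R_n(\vec A^i(t))$ for all large $i$. By (iii), $\eta(t)$ agrees on $R_n$ with the continuous function $\eta_n(t)$.
\end{proof}

\begin{propo}\label{propo-interp}
$C_p(X,L)$ is $\R$-interpolating.
\end{propo}
\begin{proof}
Fix a countable full set $U$. It is dense, so $C_p(X,L)$ is separable. We claim that for every countable dense $E\subset C_p(X,L)$ and $\epsilon>0$ there is a countable full set $D(E,\epsilon)$, each member of which is uniformly within $\epsilon$ of a member of $E$.

For $e\in E$ and $u\in U$, write the cozero set $\{x:\|e(x)-u(x)\|<\epsilon\}$ as an increasing union of clopen sets $O_{e,u,m}$, $m\in\omega$. For fixed $e$, these sets form a countable clopen cover of $X$. Making them disjoint, we obtain $h_e\in\LL$ uniformly within $\epsilon$ of $e$. Let $D(E,\epsilon)$ consist of the functions that equal $u$ on $O_{e,u,m}$ and $h_e$ elsewhere. Given $u\in U$ and a finite $F\subset X$, the density of $E$ gives $e$ and $m$ with $F\subset O_{e,u,m}$. So $D(E,\epsilon)$ is full, as claimed.

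Now let $E_k\subset C_p(X,L)$ be countable and dense for $k\in\omega$. Closing off in $\omega$ steps, we find a countable $\Q$-linear subspace $V$ of $C_p(X,L)$ that contains every $E_k$ and every set $D(E_k-w,2^{-i})$ with $w\in V$ and $k,i\in\omega$. By Proposition \ref{propo-path}, there is a path $\eta$ under which all the sets $D(E_k-w,2^{-i})$ have dense preimages.

Let $(I_i,k_i)$ be as in the previous proof. We recursively choose $t_i\in I_i$, $e_i\in V$ and staircases $\lambda_i$. Take a subinterval of $I_i\setminus\{t_l:l<i\}$ on which $\sum_{l<i}\lambda_l(t)e_l$ has a constant value $w\in V$. In it, pick $t_i$ with $\eta(t_i)\in D(E_{k_i}-w,2^{-i})$. There is $d_i\in E_{k_i}$ such that $e_i=d_i-w-\eta(t_i)\in V$ satisfies $\|e_i(x)\|\le2^{-i}$ for all $x$. Choose $\lambda_i$ with $\lambda_i(t_i)=1$ and $\lambda_i(t_l)=0$ for $l<i$.

The series in $\theta(t)=\eta(t)+\sum_i\lambda_i(t)e_i$ converges uniformly on $\R\times X$. So $\theta\colon\R\to C_p(X,L)$ is continuous, and $\theta(t_i)=d_i\in E_{k_i}$ for every $i$.
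\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm-main}]
If $Y$ is infinite and $y\in Y$, then $C_p(Y)$ is homeomorphic to $G\times\R$, where $G=\{f\in C_p(Y):f(y)=0\}$ contains a line. Hence, by Proposition \ref{propo-shear},
\begin{equation}\label{eq-crit}
\text{if $Y$ is infinite and $C_p(Y)$ is $\R$-interpolating, then $C_p(Y)$ is \CDH{}.}
\end{equation}
Assume (c). By Proposition \ref{propo-interp}, both $C_p(X\times\omega)=C_p(X)^\omega$ and its factor $C_p(X)$ are $\R$-interpolating. So (a) and (e) hold.

Next we deduce (d) from (c). By Lemma \ref{lemma-gamma}, $X$ is strongly zero-dimensional. Let $\D_k\subset\CO(X)$ be countable and dense for $k\in\omega$. Choose a constant $c$ such that $\D_0^*+c$ is disjoint from $\D_0^*$. Take a path $\eta$ in $C_p(X)$ under which $\D_0^*+c$ and all the $\D_k^*$ have dense preimages. The image of $[0,1]$ is then a metrizable continuum with more than one point, and every $\D_k^*$ is dense in it. Lemma \ref{lemma-signs} now shows that $\CO(X)$ is $2^\omega$-interpolating.

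Take a partition $\{C_n:n\in\omega\}$ as in Lemma \ref{lemma-partition}, and points $x_n\in C_n$. Let $G$ be the group of clopen sets that contain no point $x_{2n}$. The map
\[
(A,z)\mapsto A\triangle\bigcup\{C_{2n}:z(n)=1\}
\]
is a homeomorphism from $G\times2^\omega$ onto $\CO(X)$. The unions of sets $C_{2n+1}$ form a Cantor set in $G$. By Proposition \ref{propo-shear}, $\CO(X)$ is \CDH{}.

So (a)--(d) are equivalent and imply (e). Finally, if (e) holds, then $X\times\omega$ satisfies (a), hence (c). Then $C_p(X\times\omega)$ and its factor $C_p(X)$ are $\R$-interpolating, and \eqref{eq-crit} gives (a).
\end{proof}

If $Y$ is a retract of $X$, then $C_p(Y)$ is a factor of $C_p(X)$. So the proof also gives the following.

\begin{coro}\label{coro-retract}
If $X$ is infinite and $C_p(X)$ is \CDH{}, then $C_p(X)$ is $\R$-interpolating, and $C_p(Y)$ is \CDH{} for every infinite retract $Y$ of $X$.
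\end{coro}

\section{Countable spaces}\label{sec-countable}

When $X$ is countable, $\CO(X)$ and $C_p(X)$ are second countable, so each of their dense subsets contains a countable dense subset. Also, crowded closed subsets of $2^X$ are Cantor sets, and $X$ has property $(\gamma)$. Thus Corollary \ref{coro-countable} is the equivalence of (a) and (c).

We will use the following theorem of Talagrand \cite[Th\'eor\`eme 21]{tal}. A proper ideal on $\omega$ that contains the finite sets is non-meager if and only if every sequence of pairwise disjoint finite sets has a subsequence whose union is in the ideal.

\begin{proof}[Proof of Theorem \ref{thm-ideal}]
Identify the underlying set of $X$ with $\omega$. The closed discrete sets form a proper ideal that contains the finite sets. A set $J$ belongs to it whenever there is a continuous $f$ such that $\{x\in J:f(x)\le n\}$ is finite for all $n$. By Corollary \ref{coro-retract}, $C_p(X)$ is $\R$-interpolating.

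Let $F_m$, $m\in\omega$, be pairwise disjoint finite sets. The sets
\[
O_n=\{f\in C_p(X):f>m\text{ on }F_m\text{ for some }m\ge n\}
\]
are open and dense, so their preimages under some path are open and dense in $\R$. Hence there is $f\in\bigcap_nO_n$. It shows that the union of some subsequence of $(F_m)$ is closed and discrete. So the ideal is non-meager.

Now let $J_0\subset J_1\subset\cdots$ be closed and discrete. By the Tietze theorem, the sets
\[
D_n=\{f\in C_p(X):f(x)>n\text{ for all but finitely many }x\in J_n\}
\]
are dense. Let $\eta$ be a path under which they have dense preimages. Put $I_{-2}=I_{-1}=[0,1]$ and $m_{-1}=0$. At step $n\ge0$, choose $t_n$ in the interior of $I_{n-2}$ with $\eta(t_n)\in D_n$, and then $m_n>m_{n-1}$ such that $\eta(t_n)>n$ on $J_n\setminus m_n$. If $n\ge1$, also choose a compact interval $I_{n-1}\subset I_{n-3}$ around $t_{n-1}$ such that
\[
\eta(t)>n-1\text{ on the finite set }J_{n-1}\cap[m_{n-1},m_n)\text{ for all }t\in I_{n-1}.
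\]
Take $a\in\bigcap_nI_{2n}$ and $b\in\bigcap_nI_{2n+1}$. The continuous function $\max\{\eta(a),\eta(b)\}$ exceeds $n$ on $J_n\cap[m_n,m_{n+1})$ for every $n$. So $J=\bigcup_n\big(J_n\cap[m_n,m_{n+1})\big)$ is closed and discrete, and $J_n\setminus m_n\subset J$ for every $n$. Thus we have a $P$-ideal.

Conversely, a non-meager $P$-filter yields a non-discrete countable $X$ with $C_p(X)$ \CDH{}, by \cite[Theorem 1.2]{hg} or Corollary \ref{coro-fan} below.
\end{proof}

The next example shows that, consistently, no condition on the ideal of closed discrete sets can replace the one in Corollary \ref{coro-countable}.

\begin{propo}\label{propo-CH}
Assume CH. There are non-discrete spaces $X$ and $Y$ on the same countable set, with the same closed discrete subsets, such that $C_p(Y)$ is \CDH{} and $C_p(X)$ is not.
\end{propo}
\begin{proof}
Let $\F$ be a $P$-point and $\I$ its dual ideal. Put $T=\omega^{<\omega}\setminus\{\emptyset\}$. For $J\subset T$ and $s\in T$, put $J(s)=\{n:s\cat n\in J\}$. Give $T$ the familiar zero-dimensional topology in which $U$ is open if and only if $U(s)\in\F$ for all $s\in U$. The sets $T_k=\{s:s(0)=k\}$ are clopen, and $J\subset T$ is closed and discrete if and only if $J(s)\in\I$ for all $s\in T$.

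Let $Y$ be $T$ together with an isolated point $\infty$. A function $f$ on $T$ is continuous if and only if, for each $s\in T$, the sequence $(f(s\cat n)-f(s))_n$ belongs to the space $c_\F\subset\R^\omega$ of sequences that tend to $0$ along $\F$. Hence $C_p(Y)$ is homeomorphic to $(c_\F\times\R)^\omega$. The space $c_\F\times\R$ is the function space of $\omega\cup\{\F\}\subset\beta\omega$, which is \CDH{} by \cite[Theorem 1.2]{hg}. By Theorem \ref{thm-main}, $C_p(Y)$ is \CDH{}.

List the closed discrete subsets of $T$ as $\{J_\alpha:\alpha<\omega_1\}$, and the analytic subsets of $2^\omega$ contained in $\I$ as $\{\mathcal A_\alpha:\alpha<\omega_1\}$. Let $\I_\alpha\subset\I$ be the ideal generated by the members of $\mathcal A_\beta$ and the sets $J_\beta(s)$, for $\beta\le\alpha$ and $s\in T$. It is analytic and $\I$ is not, so we can pick $S_\alpha\in\I\setminus\I_\alpha$. Let $K_\alpha$ be the smallest set that contains $J_\alpha$ and contains $s\cat n$ whenever $s\in K_\alpha$ and $n\notin S_\alpha$. It is clopen, since for $n\notin S_\alpha\cup J_\alpha(s)$ we have $s\cat n\in K_\alpha$ if and only if $s\in K_\alpha$. For finite $a\subset\omega_1$, put $U_a=T\setminus\bigcup_{\alpha\in a}K_\alpha$.

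Let $X=T\cup\{\infty\}$, where $T$ is an open subspace and the basic neighborhoods of $\infty$ are the sets $\{\infty\}\cup\{s\in U_a:s(0)\ge m\}$. This is a zero-dimensional Hausdorff space. Since $J_\alpha\subset K_\alpha$, it has the same closed discrete subsets as $Y$. We need the following observation.
\begin{itemize}
\item[$(\ast)$] If $a\subset\alpha$ is finite, $s\in U_a$ and $A\in\I_\alpha$, then $s\cat n\in U_{a\cup\{\alpha\}}$ for some $n\notin A$.
\end{itemize}
Indeed, take $n\in S_\alpha$ outside $A$ and outside $J_\beta(s)$ for all $\beta\in a\cup\{\alpha\}$. Iterating $(\ast)$ shows that each $U_a$ meets each $T_k$.

Suppose that $C_p(X)$ is \CDH{}. The sets $\{f\in C_p(X):f>m\text{ on }T_k\text{ for some }k\ge m\}$ are dense, so they have dense preimages under some path $\eta$. The sets
\[
A(t,s)=\{n:|\eta(t)(s\cat n)-\eta(t)(s)|\ge2^{-|s|}\},\qquad t\in\R,\ s\in T,
\]
form an analytic subset of $\I$, say $\mathcal A_\delta$. For finite $a\subset\delta$ and $m\in\omega$, the set of those $t$ such that $\eta(t)(s)>m$ for some $s\in U_a$ with $s(0)\ge m$ is open and dense. Fix $t$ in all of these countably many sets, and let $f=\eta(t)$.

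Let $a\subset\omega_1$ be finite and $m\in\omega$. Take $s\in U_{a\cap\delta}$ with $s(0)\ge m$ and $f(s)>m$. Go through the ordinals $\alpha\in a\setminus\delta$ in increasing order, each time extending the current node $s'$ by $(\ast)$ with $A=A(t,s')$. We arrive at a point of $U_a$ that extends $s$ and at which $f>m-1$. So $f$ is unbounded on every neighborhood of $\infty$, a contradiction.
\end{proof}

\section{Higher cardinalities}\label{sec-higher}

Let $\F$ be a free filter on an arbitrary infinite set $S$, regarded as a subspace of $2^S$. Let $\xi(\F)=S\cup\{\infty\}$, where the points of $S$ are isolated and the neighborhoods of $\infty$ are the sets $A\cup\{\infty\}$ with $A\in\F$. For countable $S$, the next statement is equivalent to the main theorem of \cite{hg}, in view of \cite{hgh,kmz}.

\begin{coro}
For a free filter $\F$ on any infinite set, $C_p(\xi(\F))$ is \CDH{} if and only if $\F$ is \CDH{}.
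\end{coro}
\begin{proof}
The space $\xi(\F)$ is strongly zero-dimensional, and $\CO(\xi(\F))$ is homeomorphic to $\F\times2$. If some member of $\F$ has infinite complement, then $2^\omega$ is a factor of $\F$, so $\F\times2$ is homeomorphic to $\F$. Otherwise $\F$ is the cofinite filter. Then $\F$ and $\F\times2$ are either both non-separable or both countable and crowded, so neither is \CDH{}. Now apply Theorem \ref{thm-main}.
\end{proof}

The following sufficient condition is often easy to check.

\begin{propo}\label{propo-locfin}
Let $X$ be admissible. If every point-finite sequence of clopen subsets of $X$ has a locally finite subsequence, then $C_p(X)$ is \CDH{}.
\end{propo}
\begin{proof}
Let $\D=\{A_m:m\in\omega\}$ be dense in $\CO(X)$. Apply Lemma \ref{lemma-select} to the families $\V_m=\{A\triangle A_m:A\in\D\setminus\{A_m\}\}$. Its conclusion passes to subsequences, so we may assume that $(W_n)$ is locally finite. For $i\ge1$ fix $\pi(i)<i$ so that $\pi$ takes each value infinitely often. Pick $B_0\in\D$, and recursively choose $n_1<n_2<\cdots$ and $B_i\in\D\setminus\{B_{\pi(i)}\}$ with $B_i\triangle B_{\pi(i)}\subset W_{n_i}$. Then $\{B_i:i\in\omega\}$ is crowded. Let $K$ be its closure in $2^X$.

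The clopen sets $U_j=X\setminus\bigcup_{i>j}W_{n_i}$ cover $X$. On $U_j$, each $B_i$ agrees with one of $B_0,\dots,B_j$, and hence so does each member of $K$. Therefore $K\subset\CO(X)$, and $K$ embeds in a countable product of finite sets. So $K$ is a Cantor set, and condition (c) of Theorem \ref{thm-main} holds.
\end{proof}

For a free filter $\F$ on $\omega$ and a cardinal $\kappa\ge1$, let $X_{\F,\kappa}=\xi(\mathcal G)$, where $\mathcal G$ consists of the sets $A\subset\kappa\times\omega$ such that $\{n:(\alpha,n)\in A\}\in\F$ for every $\alpha<\kappa$. Question 7.4 of \cite{hg} asks when the function space of $X_{\F,\kappa}$ is \CDH{}. The case $\kappa=1$ of the answer below is the main theorem of \cite{hg}, which is not used in the proof. Medini \cite{medini} showed that the same two conditions are necessary for $\F^\kappa$ to be \CDH{}, and the use of a tower below follows \cite[Lemma 3.2]{medini}.

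\begin{coro}\label{coro-fan}
$C_p(X_{\F,\kappa})$ is \CDH{} if and only if $\kappa<\p$ and $\F$ is a non-meager $P$-filter.
\end{coro}
\begin{proof}
Write $X=X_{\F,\kappa}$, and let $\I$ be the ideal dual to $\F$. Suppose that $C_p(X)$ is \CDH{}. A copy of $\xi(\F)$ is a retract of $X$, so $\F$ is a non-meager $P$-filter by Corollary \ref{coro-retract} and the first part of Theorem \ref{thm-ideal}. If $\kappa\ge\p$, then the discrete clopen set $\p\times\{0\}$ is also a retract. By Corollary \ref{coro-retract} and Theorem \ref{thm-main}, $2^\p$ would then be \CDH{}. This contradicts \cite{hza}, where it is shown that $\p$ is the least $\lambda$ for which $2^\lambda$ is not \CDH{}.

Conversely, let $\kappa<\p$ and let $\F$ be a non-meager $P$-filter. The space $\CO(X)$ is homeomorphic to $\F^\kappa\times2$, which is separable because $\kappa\le\mathfrak c$. By Lemma \ref{lemma-gamma}, $X$ is admissible. Let $(W_n)$ be a point-finite sequence of clopen sets. We may assume that none of them contains $\infty$, so that all the sections $W_n^\alpha=\{m:(\alpha,m)\in W_n\}$ belong to $\I$.

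Fix $\alpha<\kappa$ and an infinite $N\subset\omega$. Take $J\in\I$ that almost contains every $W_n^\alpha$. The finite sets $W_n^\alpha\setminus J$, $n\in N$, form a point-finite sequence, which therefore has a pairwise disjoint subsequence. By Talagrand's theorem, there is an infinite $N'\subset N$ with $\bigcup_{n\in N'}W_n^\alpha\in\I$.

Since $\kappa<\p$, we can thus build an almost decreasing sequence $(N_\alpha)_{\alpha<\kappa}$ of infinite sets with $\bigcup_{n\in N_\alpha}W_n^\alpha\in\I$, and take an infinite pseudointersection $N$ of it. Then $\bigcup_{n\in N}W_n$ misses a neighborhood of $\infty$. So $(W_n)_{n\in N}$ is locally finite, and Proposition \ref{propo-locfin} applies.
\end{proof}

By Lemma \ref{lemma-gamma}, property $(\gamma)$ is automatic when $|X|<\p$. We do not know how much of it must be assumed for larger spaces.

\begin{ques}
Can property $(\gamma)$ be replaced by strong zero-dimensionality in condition (c) of Theorem \ref{thm-main}?
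\end{ques}

\begin{thebibliography}{99}

\bibitem{dkm} Dobrowolski, T.; Krupski, M.; Marciszewski, W.; ``A countable dense homogeneous topological vector space is a Baire space.'' Proc. Amer. Math. Soc. 149 (2021); arXiv:2002.07423.

\bibitem{glm} Gartside, P.; Lo, J. T. H.; Marsh, A.; ``Sequential density.'' Topology Appl. 130 (2003), 75--86.

\bibitem{gn} Gerlits, J.; Nagy, Zs.; ``Some properties of $C(X)$, I.'' Topology Appl. 14 (1982), 151--161.

\bibitem{hg} Hern\'andez-Guti\'errez, R.; ``Countable dense homogeneity of function spaces.'' arXiv:1904.04906.

\bibitem{hgh} Hern\'andez-Guti\'errez, R.; Hru\v s\'ak, M.; ``Non-meager $P$-filters are countable dense homogeneous.'' Colloq. Math. 130 (2013), 281--289.

\bibitem{hza} Hru\v s\'ak, M.; Zamora Avil\'es, B.; ``Countable dense homogeneity of definable spaces.'' Proc. Amer. Math. Soc. 133 (2005), 3429--3435.

\bibitem{klee} Klee, V. L.; ``Some topological properties of convex sets.'' Trans. Amer. Math. Soc. 78 (1955), 30--45.

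\bibitem{kmz} Kunen, K.; Medini, A.; Zdomskyy, L.; ``Seven characterizations of non-meager $P$-filters.'' Fund. Math. 231 (2015), 189--208.

\bibitem{marc} Marciszewski, W.; ``$P$-filters and hereditary Baire function spaces.'' Topology Appl. 89 (1998), 241--247.

\bibitem{medini} Medini, A.; ``Non-meager $\mathsf P$-filters, Miller-measurability, and a question of Hru\v s\'ak.'' arXiv:2601.17780.

\bibitem{ms} Medini, A.; Stepr\=ans, J.; ``Countable dense homogeneity in large products of Polish spaces.'' arXiv:2510.25322.

\bibitem{sz} Stepr\=ans, J.; Zhou, H. X.; ``Some results on CDH spaces. I.'' Topology Appl. 28 (1988), 147--154.

\bibitem{tal} Talagrand, M.; ``Compacts de fonctions mesurables et filtres non mesurables.'' Studia Math. 67 (1980), 13--43.

\end{thebibliography}
\end{document}
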